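\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}

\title{A short proof of asymptotic completeness for\\
Schr\"odinger operators on scattering manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
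\maketitle

\begin{abstract}
We give a short proof of the theorem of Ito and Nakamura on the existence and
completeness of two-space wave operators on an asymptotically conic manifold,
for the full range of decay rates. It consists of two commutator estimates.
The first, with a bounded radial vector field, gives local decay. The second,
with the resolvent of the boundary Laplacian, shows that no mass escapes to
infinite angular momentum. Mourre theory, the limiting absorption principle
and stationary scattering theory are not used.
\end{abstract}

\section{Introduction}

This paper concerns Schr\"odinger operators on asymptotically conic manifolds,
the \emph{scattering manifolds} of Melrose \cite{Me}. Ito and Nakamura
\cite{IN} proved that every scattering state of such an operator behaves, for
large times, like a free particle on a line, with the angular variable frozen.
Our purpose is to prove their theorem by elementary means. We begin with the
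model.

Let $M$ be a smooth $n$-dimensional manifold with an end
$M_\infty=(0,\infty)\times\pa M$, where $\pa M$ is a closed manifold and
$M\setminus((R,\infty)\times\pa M)$ is compact for $R\ge1$. Points of the end
are written $(r,\theta)$. Give $\pa M$ a smooth positive density
$H(\theta)d\theta$ and a metric $h$ on its cotangent bundle, and put
\[
\cH_b=L^2(\pa M,H\,d\theta),\qquad Q=\tfrac12\,d_\theta^*\,h\,d_\theta\ge 0 .
\]
Let $\cH=L^2(M,G\,dx)$, where the smooth positive density $G\,dx$ equals
$r^{n-1}H\,dr\,d\theta$ for $r>1$. We study $P=P_0+V$, where $P_0$ is a
formally self-adjoint second order operator with smooth coefficients and
positive definite principal symbol, and
\[
P_0=\tfrac12D^*aD,\qquad
D=\begin{pmatrix}\pa_r\\ r^{-1}d_\theta\end{pmatrix},\qquad
a=\begin{pmatrix}a_1&a_2\\ {}^ta_2&a_3\end{pmatrix}
\qquad\text{for }r>1 ,
\]
with $a$ real and symmetric.

\begin{ass}
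There are $\mu_1,\mu_4>1$ and $\mu_2,\mu_3>0$ with the following properties.
\newline
(1) In a fixed finite atlas of $\pa M$, for all $\ell,\alpha$ and $r>1$,
\[
\pa_r^\ell\pa_\theta^\alpha(a_1-1)=O(r^{-\mu_1-\ell}),\quad
\pa_r^\ell\pa_\theta^\alpha a_2=O(r^{-\mu_2-\ell}),\quad
\pa_r^\ell\pa_\theta^\alpha(a_3-h)=O(r^{-\mu_3-\ell}).
\]
(2) $V=V_1+V_2$ with $V_1,V_2$ real. Here $V_1$ has compact support and lies in
$L^p$ for some $p>n/2$, $p\ge2$, and $V_2$ is bounded, measurable and
$O(r^{-\mu_4})$.
\end{ass}

This contains the hypotheses of \cite[Theorems 1 and 2]{IN}, and also the
singular potentials of \cite[Section 3]{IN}. (We use the numbering of the
arXiv version.) No derivative of $V$ is needed. Assumption~A is in force
throughout.

\begin{thm}\label{thm:spec}
(1) $P$ is bounded below and essentially self-adjoint on $C_0^\infty(M)$.
\newline
(2) Each compact subset of $\R\setminus\{0\}$ contains finitely many
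eigenvalues of $P$, counted with multiplicity.
\newline
(3) $\sigma_{sc}(P)=\emptyset$ and $\sigma_{ess}(P)=\sigma_{ac}(P)=[0,\infty)$.
\end{thm}

Parts (1) and (2) are proved in Section~2. Part (3) comes out of the proof of
the next theorem.

The reference system is
\[
M_f=\R\times\pa M,\qquad \cH_f=L^2(M_f,H\,dr\,d\theta),\qquad
P_f=-\tfrac12\pa_r^2 .
\]
Let $\cF$ be the unitary Fourier transform in $r$, with dual variable $\rho$,
and let $\cH_f^\pm$ consist of those $\ph\in\cH_f$ for which $\cF\ph$ is
supported in $\{\pm\rho\ge0\}$. Take $j\in C^\infty(\R)$ equal to $0$ for
$r\le1/2$ and to $1$ for $r\ge1$. Define $J:\cH_f\to\cH$ by
$J\ph=r^{-(n-1)/2}j(r)\ph$ on $M_\infty$ and $J\ph=0$ elsewhere. The main
theorem of \cite{IN} reads as follows.

\begin{thm}\label{thm:main}
(1) The limits
\[
W_\pm=\slim_{t\to\pm\infty}e^{itP}Je^{-itP_f}
\]
exist. They are isometric on $\cH_f^\pm$ and vanish on $\cH_f^\mp$.
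\newline
(2) $\Ran W_\pm=\cH_{ac}(P)$.
\end{thm}

The proof is in Section~3. The difficulty in (2) is that $PJ-JP_f$ contains
angular derivatives which $P_f$ does not control, and that $a_2$ and $a_3-h$
may decay as slowly as any power. We insert the bounded operator
\[
K_\eps=(1+\eps Q)^{-1},\qquad 0<\eps\le1 .
\]
For fixed $\eps$, the factor $K_\eps$ absorbs the angular derivatives, and what
remains is a one-dimensional short-range problem. Moreover, the commutator of
$P$ with $JK_\eps J^*$ is short-range \emph{uniformly in} $\eps$. Local decay
then allows us to interchange the limits $\eps\to0$ and $t\to\infty$, and this
gives completeness.

\medskip
The proof in \cite{IN} has three stages: the limiting absorption principle by
Mourre theory, a second resolvent estimate with weights in $Q$, and an
extension of the Kato--Kuroda stationary theory. Itozaki \cite{It} treats more
general ends by Mourre theory, radiation estimates and smooth perturbation
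theory, but for completeness he needs $\mu_2>1$ and $\mu_3\ge1$. Ito and
Skibsted prove completeness in wider geometric settings and for other
comparison dynamics, by a time-dependent method in \cite{IS1} and through
radiation conditions and stationary theory in \cite{IS3}.

Several of our ingredients are borrowed. Bounded radial multipliers are
classical; see \cite{Lav,RT,Lar}. The family used in Lemma~\ref{lem:radial} is
that of Ito and Skibsted \cite{IS2}. Removing a local error by contradiction
and compactness is standard in proofs of resolvent bounds; see \cite{IS2}, and
\cite{GJ} for an abstract relative. The last step of
Proposition~\ref{prop:decay} is Kato's smoothness criterion \cite{Ka}, which we
reprove in a few lines. That commuting with $Q$ leaves only short-range terms
is the idea behind \cite[Lemma 10]{IN}, and arguing with a state orthogonal to
$\Ran W_\pm$ follows Enss \cite{En}. What we have not found elsewhere is the
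uniform estimate of Lemma~\ref{lem:angular} and its use, in place of the last
two stages of \cite{IN}, to prove completeness.

Apart from the spectral theorem and Plancherel's theorem, we rely only on
elliptic regularity, the Sobolev and Rellich embeddings and the Kato--Rellich
theorem. We do not construct boundary values of the resolvent, and so we do
not reprove the description of the scattering matrix in \cite[Section 4]{IN}.

\medskip
As for notation, $\cD(P)$ is the domain of the closure of $P$, with the graph
norm, and $E(\cdot)$ is the spectral measure of $P$. We write $\cH_c(P)$ for
the orthogonal complement of all eigenfunctions. The subscript $b$ marks norms
and inner products in $\cH_b$, and $\jap r=(1+r^2)^{1/2}$. Constants $C$ may
change from line to line. They do not depend on the parameters $\kappa$ and
$\eps$ unless a subscript says so.

\section{Self-adjointness and local decay}

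We first remove the factor $r^{n-1}$ from the density. Modify $r$ where $r<2$,
and extend it, so that it becomes a smooth function $M\to[1,\infty)$ with
$r\le2$ outside $(2,\infty)\times\pa M$. With $m=(n-1)/2$, multiplication by
$r^m$ is unitary from $\cH$ onto $L^2(M,r^{1-n}G\,dx)$. For $r>2$ it turns
$P_0$ into
\[
\tfrac12D^*aD+\frac m2\,\pa_r\Bigl(\frac{a_1}r\Bigr)
+\frac{m\operatorname{div}_Ha_2+m^2a_1}{2r^2},
\]
where the adjoint now refers to $H\,dr\,d\theta$. The new potential is
$O(r^{-2})$, and we include it in $V_2$. \emph{From now on the density is
$H\,dr\,d\theta$ and $P=\frac12D^*aD+V$ for $r>2$.}

Choose $\delta>0$ and $s$ with
\[
2s=1+2\delta\le\min(\mu_1,\,1+\mu_2,\,1+\mu_3,\,\mu_4,\,2),
\]
and $R_0>2$ such that $V_1=0$ for $r\ge R_0$. In this region $a$ is uniformly
positive definite, and
\begin{equation}\label{eq:coef}
a_1-1,\ \ \pa_ra,\ \ V=O(r^{-2s}),\qquad a_2,\ \ a_3-h=O(r^{-2\delta}).
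\end{equation}
The bounds on $a$ persist under differentiation in $\theta$. Extend
$|Dv|^2=|\pa_rv|^2+r^{-2}|d_\theta v|_h^2$ from $r>2$ to $M$ as the squared
length of $dv$ in a Riemannian metric, and set
\[
e(v)=|Dv|^2+|v|^2,\qquad \norm v_1^2=\int_Me(v),\qquad
N(v)^2=\int_Mr^{-2s}e(v).
\]

\begin{prop}\label{prop:sa}
Theorem~\ref{thm:spec}(1) holds. Moreover, $\cD(P)$ embeds continuously in
$H^2_{loc}(M)$, and $\norm v_1\le C(\norm{Pv}+\norm v)$ on $\cD(P)$.
\end{prop}

\begin{proof}
For large $c$, integration by parts gives $\norm v_1^2\le C((P_0+c)v,v)$ on
$C_0^\infty(M)$. Suppose that $v\in\cH$ and $(P_0+c)v=0$ as a distribution.
Then $v$ is smooth. If $\chi_R=\chi(r/R)$, with $\chi\in C_0^\infty(\R)$ real
and equal to $1$ near $0$, then
\[
\norm{\chi_Rv}^2\le C((P_0+c)\chi_Rv,\chi_Rv)
=\frac C2\int a_1|\pa_r\chi_R|^2|v|^2\to0\qquad(R\to\infty).
\]
So $v=0$, and $P_0$ is essentially self-adjoint. The remaining claims hold for
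$P_0$ by the first inequality and interior elliptic regularity. By Sobolev's
inequality $V$ has $P_0$-bound zero, so the Kato--Rellich theorem transfers
all the claims to $P$.
\end{proof}

Here is the first of our two commutator estimates.

\begin{lem}\label{lem:radial}
Let $\Lambda\subset\R\setminus\{0\}$ be compact. There are $C$ and $R$ such
that, for all $0<\kappa\le1$, $\lambda\in\Lambda$ and $v\in\cD(P)$,
\begin{equation}\label{eq:radial}
\int_M(1+\kappa r)^{-1-\delta}e(v)
\le\frac C\kappa\,\norm{(P-\lambda)v}\,\norm v_1+C\int_{r\le R}e(v).
\end{equation}
\end{lem}

\begin{proof}
By density we may take $v\in C_0^\infty(M)$. Put
\[
g=\frac{1-(1+\kappa r)^{-\delta}}{\delta\kappa},\qquad
w=g'=(1+\kappa r)^{-1-\delta},\qquad X=g\,\pa_r+\frac w2 .
\]
The function $g$ is concave with $g(0)=0$, and
$g\le r/(\delta(1+\kappa r))$. Hence for $r\ge1$, uniformly in $\kappa$,
\begin{equation}\label{eq:weights}
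rw\le g\le\min\Bigl(r,\frac1{\delta\kappa}\Bigr),\qquad
g\le Cr^{1+\delta}w,\qquad |w'|\le \frac{2w}r .
\end{equation}

Suppose first that $v$ is supported in $\{r\ge R_1\}$, where $R_1\ge R_0$.
Write $f=(P-\lambda)v$, $\eta=r^{-1}d_\theta v$ and $Z=\int w\,e(v)$. The
operator $X$ is skew-symmetric, and
\begin{gather*}
DXv=XDv+wDv+\bigl(\tfrac12w'v,\ (g/r-w)\eta\bigr),\\
\Re(aDv,XDv)=-\tfrac12\bigl(g(\pa_ra)Dv,Dv\bigr).
\end{gather*}
Therefore
\begin{align*}
2\Re(f,Xv)={}&(waDv,Dv)+\bigl((g/r-w)a_3\eta,\eta\bigr)\\
&+\Re\bigl((g/r-w)a_2\pa_rv,\eta\bigr)+\tfrac12\Re(a_1\pa_rv+a_2\eta,w'v)\\
&-\tfrac12\bigl(g(\pa_ra)Dv,Dv\bigr)+2\Re(Vv,Xv).
\end{align*}
The second term on the right is nonnegative. By \eqref{eq:coef} and
\eqref{eq:weights}, the integrands of the last four terms are bounded by
$C(gr^{-2s}+w/r)e(v)\le Cr^{-\delta}w\,e(v)$. Thus
\[
(waDv,Dv)\le2\Re(f,Xv)+CR_1^{-\delta}Z .
\]
Pairing $f$ with $wv$ instead gives
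\[
\lambda(wv,v)=\tfrac12(waDv,Dv)-\Re(f,wv)+O(R_1^{-\delta})Z .
\]
Now $a$ is uniformly positive, $|\lambda|$ is bounded below, and
$|Xv|+w|v|\le Cg\,e(v)^{1/2}$. So the last two formulas yield
$Z\le C\int g|f|e(v)^{1/2}+CR_1^{-\delta}Z$, with $C$ independent of $R_1$.
Fixing $R_1$ large, we obtain
\begin{equation}\label{eq:far}
\int w\,e(v)\le C\int g\,|(P-\lambda)v|\,e(v)^{1/2}.
\end{equation}

For general $v$, apply \eqref{eq:far} to $\zeta(r)v$, where $\zeta$ is smooth,
$0$ for $r\le R_1$ and $1$ for $r\ge R:=R_1+1$. In the contribution of
$\zeta(P-\lambda)v$ use $g\le1/(\delta\kappa)$. The other contribution, that of
$[P,\zeta]v$, comes from $\{r\le R\}$, where $g\le R$. Since $w\le1$, this
proves \eqref{eq:radial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}(2)]
Letting $\kappa\to0$ in \eqref{eq:radial} gives
$\norm v^2\le C\int_{r\le R}e(v)$ for every eigenfunction $v$ with eigenvalue
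in $\Lambda$. An infinite orthonormal sequence of these would be bounded in
$H^2_{loc}$ and tend weakly to $0$. By Rellich's theorem it would tend to $0$
in $H^1_{loc}$, which contradicts the inequality.
\end{proof}

\begin{prop}\label{prop:decay}
Let $\Lambda\subset\R\setminus\{0\}$ be a compact interval containing no
eigenvalue of $P$. Then
\[
\int_\R N(e^{-itP}\psi)^2\,dt\le C\norm\psi^2\qquad\text{for }
\psi\in\Ran E(\Lambda).
\]
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:quasi}
N(v)^2\le C\norm{(P-\lambda)v}\,\norm v_1,\qquad
\lambda\in\Lambda,\ v\in\cD(P).
\end{equation}
By \eqref{eq:radial} with $\kappa=1$, it is enough to prove this with
$\int_{r\le R}e(v)$ on the left. If that fails, there are $v_k\in\cD(P)$ and
$\lambda_k\to\lambda$ in $\Lambda$ with
\[
\int_{r\le R}e(v_k)=1,\qquad \norm{(P-\lambda_k)v_k}\,\norm{v_k}_1\to0 .
\]
As $\norm{v_k}_1\ge1$, we have $(P-\lambda_k)v_k\to0$ in $\cH$. By
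\eqref{eq:radial}, $(v_k)$ is bounded in $H^1_{loc}$. Hence $(\chi v_k)$ is
bounded in $\cD(P)$ for each $\chi\in C_0^\infty(M)$, and $(v_k)$ is bounded in
$H^2_{loc}$. A subsequence then converges in $H^1_{loc}$ to a distributional
solution $v\ne0$ of $(P-\lambda)v=0$. Passing to the limit in
\eqref{eq:radial}, we find $\int(1+\kappa r)^{-1-\delta}e(v)\le C$ for every
$\kappa$. Letting $\kappa\to0$ shows that $v\in\cH$. Since $C_0^\infty(M)$ is a
core, $\lambda$ is an eigenvalue. This contradiction proves \eqref{eq:quasi}.

Now let $\tau>0$ and $\psi_k=E([k\tau,(k+1)\tau))\psi$ for $k\in\mathbb Z$.
Only finitely many $\psi_k$ are nonzero, and
$N(\psi_k)^2\le C\tau\norm{\psi_k}^2$ by \eqref{eq:quasi} and
Proposition~\ref{prop:sa}. As $N$ is a Hilbert norm, Parseval's identity gives
\[
\int_{-\pi/\tau}^{\pi/\tau}N\Bigl(\sum_ke^{-ik\tau t}\psi_k\Bigr)^2dt
=\frac{2\pi}\tau\sum_kN(\psi_k)^2\le C\norm\psi^2 .
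\]
For each $t$, the sum $\sum_ke^{-ik\tau t}\psi_k$ tends to $e^{-itP}\psi$ in
$\cD(P)$ as $\tau\to0$. Fatou's lemma completes the proof.
\end{proof}

\section{Existence and completeness of the wave operators}

Suppose that $\cF\ph\in C_0^\infty(M_f)$ is supported in $\{\pm\rho\ge2c\}$
for some $c>0$. Such $\ph$ are dense in $\cH_f^\pm$. Integration by parts in
$\rho$ shows that, for all $k$ and $\ell$ and for $|t|\ge1$,
\begin{equation}\label{eq:free}
|\pa_r^ke^{-itP_f}\ph|\le C_{k\ell}(|r|+|t|)^{-\ell}
\qquad\text{where }\pm r/t\le c .
\end{equation}
In particular, the wave operators are not affected if we change $J$ in a
bounded range of $r$. After the normalization of Section~2 we may therefore
take $J\ph=j(r)\ph$, where now $0\le j\le1$, $j=0$ for $r\le R_0$, and $j=1$
for $r\ge R_0+1$. The operator $K_\eps$ acts in $\theta$. It is a self-adjoint
contraction, commutes with $\pa_r$ and with functions of $r$, and tends
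strongly to $1$ as $\eps\to0$.

Put $T=PJ-JP_f$. By \eqref{eq:coef} and $2s\le2$, this is a differential
operator of order two in $(\pa_r,\pa_\theta)$, whose coefficients are
$O(r^{-2s})$ and vanish for $r\le R_0$. Since $K_\eps$ maps $\cH_b$ boundedly
to $H^2(\pa M)$,
\begin{equation}\label{eq:T}
\norm{r^\sigma TK_\eps\ph}\le
C_\eps\sum_{k=0}^2\norm{\jap r^{\sigma-2s}\pa_r^k\ph},\qquad\sigma\in\{0,s\},
\end{equation}
for $\ph\in C_0^\infty(M_f)$. By closure, $JK_\eps$ maps $\cD(P_f)$ into
$\cD(P)$, and \eqref{eq:T} holds on $\cD(P_f)$. For such $\ph$,
\begin{equation}\label{eq:cook}
\frac d{dt}\,e^{itP}JK_\eps e^{-itP_f}\ph=ie^{itP}TK_\eps e^{-itP_f}\ph .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
This is Cook's argument, as in \cite{IN}. For $\ph$ as in \eqref{eq:free},
the estimate \eqref{eq:T} with $\sigma=0$ shows that \eqref{eq:cook} is
$O(|t|^{-2s})$, hence integrable. So both limits exist on the vectors
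$K_1\ph$. These span a dense subspace, and the limits exist everywhere. Also
by \eqref{eq:free}, $\norm{Je^{-itP_f}\ph}$ tends to $\norm\ph$ as
$t\to\pm\infty$ and to $0$ as $t\to\mp\infty$.
\end{proof}

We turn to the second commutator estimate. Let $F_\eps=JK_\eps J^*=j^2K_\eps$.

\begin{lem}\label{lem:angular}
There is $C$, independent of $\eps\in(0,1]$, such that
\[
|\Im(Pv,F_\eps v)|\le CN(v)^2\qquad\text{for }v\in\cD(P).
\]
\end{lem}

\begin{proof}
We may take $v\in C_0^\infty(M)$. Write $K=K_\eps$ and $v'=\pa_rv$. Then
\[
2(Pv,F_\eps v)=\int j^2\,(aDv,DKv)_b\,dr+O(N(v)^2),
\]
where the error collects the terms containing $V$ or $j'$. Fix $r\ge R_0$, and
consider the operators $Y=a_2\cdot\pa_\theta$ and
$L=d_\theta^*(a_3-h)d_\theta$ on $\pa M$. We have
\begin{align*}
(aDv,DKv)_b={}&(a_1v',Kv')_b+r^{-1}(Yv,Kv')_b+r^{-1}(v',YKv)_b\\
&+r^{-2}((2Q+L)v,Kv)_b .
\end{align*}
Since $(v',Kv')_b$ and $(Qv,Kv)_b$ are real and $L$ is symmetric,
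\begin{equation}\label{eq:slice}
\begin{split}
|\Im(aDv,DKv)_b|\le{}&Cr^{-2s}\norm{v'}_b^2
+r^{-1}\norm{v'}_b\norm{[Y,K]v}_b\\
&+r^{-2}\norm v_b\norm{[L,K]v}_b .
\end{split}
\end{equation}
For $B=Y$ or $B=L$ we use the identity
\[
[B,K]=K\,[Q,B]\,\eps K .
\]
The differential operators $[Q,Y]$ and $[Q,L]$ have orders at most $2$ and $3$,
and their coefficients are $O(r^{-2\delta})$. Since
$\norm{(1+Q)\eps K}\le1$, the operator $\eps K$ is bounded from $H^k(\pa M)$
to $H^{k+2}(\pa M)$ uniformly in $\eps$. Hence
\[
\norm{[Y,K]v}_b\le Cr^{-2\delta}\norm v_b,\qquad
\norm{[L,K]v}_b\le Cr^{-2\delta}\bigl(\norm v_b+\norm{d_\theta v}_b\bigr).
\]
So \eqref{eq:slice} is at most
$Cr^{-2s}(\norm{v'}_b^2+\norm v_b^2+\norm{r^{-1}d_\theta v}_b^2)$, and we
integrate in $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and of
Theorem~\ref{thm:spec}(3)]
We treat $W_+$; the proof for $W_-$ is the same with time reversed. By part (1)
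and the relation $e^{-itP}W_+=W_+e^{-itP_f}$, the subspace $\Ran W_+$ is closed
and reduces $P$, and $P$ acts on it as $P_f$ does on $\cH_f^+$. So the spectrum
of $P$ there is $[0,\infty)$ and is absolutely continuous. In view of
Theorem~\ref{thm:spec}(2), all the assertions follow once we show that
$\Ran W_+=\cH_c(P)$.

Suppose not. By Theorem~\ref{thm:spec}(2), the eigenvalues of $P$ together with
$0$ form a closed countable set. Its complement is a countable union of compact
intervals $\Lambda$ with $|\Lambda|\le\frac14\operatorname{dist}(0,\Lambda)$.
For one of these there is a unit vector $\psi\in\Ran E(\Lambda)$ orthogonal to
$\Ran W_+$. Fix $\lambda\in\Lambda$ and put
\[
u(t)=e^{-itP}\psi,\qquad \beta(t)=\int_t^\infty N(u(\tau))^2\,d\tau .
\]
By Proposition~\ref{prop:decay}, $\beta(t)\to0$ as $t\to\infty$, and
$N(u(t_k))\to0$ along some sequence $t_k\to\infty$.

\smallskip
\emph{Step 1: fixed $\eps$.} We claim that
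\begin{equation}\label{eq:half}
\norm{K_\eps J^*u(t)}\le\tfrac12+C_\eps\bigl(\beta(t)^{1/2}+N(u(t))\bigr).
\end{equation}
Let $\ph\in\cH_f$ be a unit vector, and let $\ph_0$ be its spectral projection
to $\{|P_f-\lambda|\le|\lambda|/2\}$. Then
\[
\ph=\ph_0+(P_f-\lambda)\ph_1,\qquad \norm{\ph_1}\le\frac2{|\lambda|},\qquad
\sum_{k=0}^2\norm{\pa_r^k\ph_1}\le C .
\]
We have $\norm{(P-\lambda)u(t)}\le|\lambda|/4$. So \eqref{eq:T} with
$\sigma=s$ gives
\begin{align*}
|(u(t),JK_\eps(P_f-\lambda)\ph_1)|
&=|((P-\lambda)u(t),JK_\eps\ph_1)-(u(t),TK_\eps\ph_1)|\\
&\le\tfrac12+C_\eps N(u(t)).
\end{align*}

On the support of $\cF\ph_0$, both $|\rho|$ and $1/|\rho|$ are bounded.
Substituting $\rho^2/2$ for $\rho$ on each half-line and using Plancherel's
theorem in $\tau$, we get
\[
\sup_r\int_\R\norm{(\pa_r^ke^{-i\tau P_f}\ph_0)(r,\cdot)}_b^2\,d\tau\le C,
\qquad k=0,1,2 .
\]
As $2s>1$, it follows from \eqref{eq:T} that
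$\int_\R\norm{r^sTK_\eps e^{-i\tau P_f}\ph_0}^2d\tau\le C_\eps$. Furthermore,
\[
\lim_{\tau\to\infty}(u(t+\tau),JK_\eps e^{-i\tau P_f}\ph_0)
=(u(t),W_+K_\eps\ph_0)=0 .
\]
Hence, by \eqref{eq:cook} and the Cauchy--Schwarz inequality,
\[
|(u(t),JK_\eps\ph_0)|
\le\int_0^\infty|(u(t+\tau),TK_\eps e^{-i\tau P_f}\ph_0)|\,d\tau
\le C_\eps\beta(t)^{1/2}.
\]
Adding the two estimates and taking the supremum over $\ph$ proves
\eqref{eq:half}.

\smallskip
\emph{Step 2: removal of $\eps$.} The derivative of $(u(t),F_\eps u(t))$ has
modulus $2|\Im(Pu(t),F_\eps u(t))|$. By Lemma~\ref{lem:angular}, for $t<t_k$,
\[
(u(t),F_\eps u(t))\le(u(t_k),F_\eps u(t_k))+C\beta(t)
\le\norm{K_\eps J^*u(t_k)}+C\beta(t),
\]
with $C$ independent of $\eps$. Let $k\to\infty$, using \eqref{eq:half}, and
then let $\eps\to0$. The result is $\norm{ju(t)}^2\le\frac12+C\beta(t)$ for
every $t$. Since $1-j^2$ has compact support in $M$,
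\[
1=\norm{u(t)}^2\le\tfrac12+C\beta(t)+CN(u(t))^2 .
\]
Along $t=t_k$ the right side tends to $\frac12$. This contradiction shows that
$\Ran W_+=\cH_c(P)=\cH_{ac}(P)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{En} V.~Enss, Asymptotic completeness for quantum mechanical potential
scattering. I. Short range potentials, Comm. Math. Phys. {\bf 61} (1978),
285--291.

\bibitem{GJ} S.~Gol\'enia and T.~Jecko, A new look at Mourre's commutator
theory, arXiv:math/0607275.

\bibitem{IN} K.~Ito and S.~Nakamura, Time-dependent scattering theory for
Schr\"odinger operators on scattering manifolds, J. London Math. Soc. (2)
{\bf 81} (2010), 774--792; arXiv:0810.1575.

\bibitem{IS1} K.~Ito and E.~Skibsted, Scattering theory for Riemannian
Laplacians, J. Funct. Anal. {\bf 264} (2013); arXiv:1109.1925.

\bibitem{IS2} K.~Ito and E.~Skibsted, Radiation condition bounds on manifolds
with ends, J. Funct. Anal. {\bf 278} (2020); see also arXiv:1602.07488.

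\bibitem{IS3} K.~Ito and E.~Skibsted, Time-dependent scattering theory on
manifolds, J. Funct. Anal. {\bf 277} (2019); arXiv:1905.02942.

\bibitem{It} S.~Itozaki, Scattering theory for Schr\"odinger equations on
manifolds with asymptotically polynomially growing ends, arXiv:1112.5135.

\bibitem{Ka} T.~Kato, Wave operators and similarity for some non-selfadjoint
operators, Math. Ann. {\bf 162} (1966), 258--279.

\bibitem{Lar} M.~D.~Larsen, Limiting absorption principle and radiation
conditions for Schr\"odinger operators with long-range potentials,
arXiv:2209.03291.

\bibitem{Lav} R.~Lavine, Absolute continuity of positive spectrum for
Schr\"odinger operators with long-range potentials, J. Funct. Anal. {\bf 12}
(1973), 30--54.

\bibitem{Me} R.~B.~Melrose, \emph{Geometric Scattering Theory}, Cambridge
University Press, 1995.

\bibitem{RT} I.~Rodnianski and T.~Tao, Effective limiting absorption
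principles, and applications, arXiv:1105.0873.

\end{thebibliography}

\end{document}
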